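\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\wk}{\mathrm{wk}}
\newcommand{\pl}{\mathrm{pl}}
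\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}[1]{\bbC\langle #1\rangle}
\newcommand{\ax}[2]{\textup{(#1$_{#2}$)}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\MHS}{MHS}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Plectic and weak plectic Hodge structures]{Plectic and Weak Plectic Hodge Structures via the Total Weight Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Hagihara, Kobayashi, Yamada, Yamamoto and Yasuda described mixed $g$-plectic Hodge structures by a weight filtration and $2g$ Hodge filtrations, subject to conditions on $2^g$ Deligne splittings. We prove that, apart from the purity of the graded pieces, one condition on each pair of Hodge filtrations suffices, and that for $g\geq2$ none of these can be omitted. We then extend their equivalence of categories and their calculation of extension groups to all mixed weak plectic Hodge structures. These form a tannakian category of cohomological dimension $g$. The extension groups are also calculated with real, rational and integral coefficients.
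\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $g\geq1$, and write $\cG_\bbC$ for the tannakian fundamental group of Deligne's category of mixed $\bbC$-Hodge structures \cite{D1,D2}. Nekov\'a\v{r} and Scholl \cite[\S16]{NS1} call a finite dimensional representation of $\cG_\bbC^g$ a \emph{mixed $g$-plectic $\bbC$-Hodge structure}. Such a representation has partial weight filtrations $W^\mu$ and partial Hodge filtrations $F_\mu,\overline F_\mu$ for $\mu=1,\dots,g$, and may be described in terms of them (\cite[Corollary 3.11]{B+}; see also \cite{NS2}). In geometry, Deligne's theory supplies only the total weight filtration $W$, and the construction of the $W^\mu$ is a separate problem (see Wu \cite{Wu}). One therefore wants to recognize plectic structures from the quadruple $(V,W,\{F_\mu\},\{\overline F_\mu\})$.

The main theorem of Bannai, Hagihara, Kobayashi, Yamada, Yamamoto and Yasuda \cite[Theorem 4.19]{B+} does this in two steps. For each of the $2^g$ ways $I$ of choosing one filtration from every pair $F_\mu,\overline F_\mu$, they impose three axioms \ax{a}{I}, \ax{b}{I}, \ax{c}{I}. This defines the category $\sM^g_\bbC$ of \emph{mixed weak plectic Hodge structures}. An object of $\sM_\bbC^g$ has $2^g$ Deligne splittings, hence $2^g$ candidates for each $W^\mu$. The objects for which the candidates agree form a category $\MHS^g_\bbC$, and the theorem states that $\MHS^g_\bbC\cong\Rep_\bbC(\cG^g_\bbC)$. For $g\geq2$ the category $\sM^g_\bbC$ is strictly larger, and its structure is not determined in \cite{B+}. In this article we replace the above conditions by an irredundant list involving three filtrations at a time, and we determine the whole of $\sM^g_\bbC$, including its extension groups.

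We now describe the results section by section. The coefficients are complex until \S\ref{sub: R}. In \S2 we study the category $\sA$ of quadruples with the following two properties.
\begin{itemize}
\item[(P1)] Each $\Gr^W_nV$ is a direct sum of subspaces $H^{\boldsymbol p,\boldsymbol q}$, indexed by $\boldsymbol p,\boldsymbol q\in\bbZ^g$ with $\sum_\mu(p_\mu+q_\mu)=n$, such that the gradings by $p_\mu$ and $q_\mu$ split the filtrations induced by $F_\mu$ and $\overline F_\mu$.
\item[(P2)] If $\mu\neq\nu$, $F\in\{F_\mu,\overline F_\mu\}$ and $F'\in\{F_\nu,\overline F_\nu\}$, then $W$, $F$ and $F'$ can be split simultaneously.
\end{itemize}
We construct tannakian subcategories of $\sA$ by restricting the two-dimensional subquotients. This is our basic tool, since it reduces the comparison of different systems of axioms to a calculation with three lines in a plane.

In \S3 we show that $\sA$ is the category defined by the axioms \ax{a}{I} alone, and we prove the following.

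\begin{theorem}[=Proposition \ref{prop: ab}, Theorems \ref{thm: weak} and \ref{thm: cube}]
The axioms \ax{a}{I}, taken together, imply every \ax{b}{I}. In their presence, it suffices to impose \ax{c}{I} for one choice $I$ and the opposite choice. The category $\sM^g_\bbC$ is neutral tannakian. It is tensor equivalent to the explicit category of $\bbZ^{2g}$-graded vector spaces with a commutative $g$-cube of unipotent automorphisms given in Definition \ref{def: cube}.
\end{theorem}

By a \emph{shifted mixed Hodge structure} we mean a space with filtrations $W,F,\overline F$ which becomes a mixed $\bbC$-Hodge structure after a translation of the indices of $W$. The main result of \S4 is the following criterion.

\begin{theorem}[=Theorem \ref{thm: plectic}, Proposition \ref{prop: sharp}]\label{thm: intro}
A quadruple $(V,W,\{F_\mu\},\{\overline F_\mu\})$ comes from a representation of $\cG^g_\bbC$ if and only if it satisfies \textup{(P1)}, \textup{(P2)} and
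\begin{itemize}
\item[\textup{(P3)}] for each $\mu$, the space $(V,W,F_\mu,\overline F_\mu)$ is a direct sum of shifted mixed Hodge structures.
\end{itemize}
Conditions \textup{(P2)} and \textup{(P3)} make one requirement for each of the $\binom{2g}{2}$ pairs of Hodge filtrations. If $g\geq2$, the criterion fails when any one of these requirements is removed.
\end{theorem}

No compatibility is required between the decompositions in (P2) and (P3), and those in (P3) need not respect the other Hodge filtrations. We also give a numerical form of (P3), and we identify $W^\mu$ with the Harder--Narasimhan filtration of the multi-filtered space obtained by forgetting $F_\mu$ and $\overline F_\mu$ (Corollary \ref{cor: HN}). One might hope for a criterion which uses only simultaneous splittings of subfamilies of the filtrations and the dimensions of intersections of their steps. Example \ref{ex: no numerical} shows that there is none.

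In \S5 we calculate extension groups. We write $\ch{\boldsymbol p,\boldsymbol q}$ for the one-dimensional object of type $(\boldsymbol p,\boldsymbol q)$.

\begin{theorem}[=Theorems \ref{thm: ext} and \ref{thm: R}]\label{thm: intro ext}
In each of the categories $\MHS^g_\bbC\subset\sM^g_\bbC\subset\sA$, the groups $\Ext^m(\ch0,V)$ are the cohomology groups of an explicit complex $\Lambda^\bullet(V)$, and the cohomological dimension is $g$. For example, $\Ext^m_{\sM^g_\bbC}(\ch0,\ch{\boldsymbol p,\boldsymbol q})$ is one-dimensional if $p_\mu,q_\mu<0$ for exactly $m$ indices $\mu$, $p_\mu,q_\mu\geq0$ for all other indices, and
\[
\sum_{\mu=1}^g\max(p_\mu,\,q_\mu,\,p_\mu+q_\mu)\leq-m.
\]
It is zero in all other cases. There is a corresponding complex for coefficients in any noetherian subring $R\subset\bbR$ such that $R\otimes\bbQ$ is a field.
\end{theorem}

For $g=1$ this is Beilinson's calculation \cite{Be}. For plectic structures with real coefficients, a different complex is given in \cite[Theorem 5.27]{B+}. The proof there rests on the product decomposition of $\cG^g$, which is not available for the two larger categories. We prove instead that the expected algebra of extensions is Koszul, and apply a theorem of Positselski and Vishik \cite{PV}.

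\section{Multi-filtered vector spaces with pure graded pieces}

In this section we set up the category $\sA$ and construct the subcategories which will later be identified with $\sM^g_\bbC$ and $\MHS^g_\bbC$.

\subsection{Degrees and strictness}

Let $S=\{1,\dots,g,\bar1,\dots,\bar g\}$, with the involution $i\mapsto\bar i$. Put $S_\mu=\{\mu,\bar\mu\}$ and $F_{\bar\mu}=\overline F_\mu$, and regard a pair $(\boldsymbol p,\boldsymbol q)$ as an element $a\in\bbZ^S$. The standard basis of $\bbZ^S$ is denoted by $\{\one_i\}$. For $J\subset S$ we write
\[
|a|_J=\sum_{i\in J}a_i,\qquad |a|=|a|_S,\qquad a^+=(\max(a_i,0))_{i\in S}.
\]
We call $J$ a \emph{face} if $J\cap\bar J=\emptyset$, and a \emph{vertex} if moreover $\#J=g$. The faces correspond to those of a $g$-dimensional cube, $J$ having dimension $g-\#J$.

A \emph{multi-filtered space} is a finite dimensional $\bbC$-vector space $V$ with a finite ascending filtration $W$ and finite descending filtrations $F_i$ for $i\in S$. Morphisms are linear maps preserving the filtrations, and subquotients carry the induced filtrations. We put
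\[
F_J^aV=\bigcap_{i\in J}F_i^{a_i}V.
\]
Let $\ch a$ be the line on which $F_i$ jumps at $a_i$ and $W$ jumps at $|a|$.

\begin{definition}
We denote by $\sN$ the category of multi-filtered spaces satisfying (P1), that is, such that each $\Gr^W_nV$ is a direct sum of objects $\ch a$ with $|a|=n$. For $V$ in $\sN$ we put
\[
\Gr^aV=F_S^a\Gr^W_{|a|}V,\qquad \Gr V=\bigoplus_n\Gr^W_nV=\bigoplus_a\Gr^aV,\qquad h^a(V)=\dim\Gr^aV.
\]
The elements $a$ with $h^a(V)\neq0$ are the \emph{types} of $V$.
\end{definition}

We use degrees of multi-filtered spaces as in Faltings--W\"ustholz \cite{FW}. For the role of semistability in mixed Hodge theory, see Simpson \cite{Si} and Penacchio \cite{Pe}. For a multi-filtered space $X$ and $J\subset S$, let
\[
\deg_JX=\sum_{i\in J}\sum_pp\dim\Gr^p_{F_i}X-\sum_nn\dim\Gr^W_nX.
\]
This is additive with respect to a subspace and its quotient. A bijective morphism $X\to Y$ gives $\deg_JX\leq\deg_JY$, and for $J=S$ equality holds only for an isomorphism. Consequently, if $X$ and $V'$ are subspaces of $V$ and $X''$ is the image of $X$ in $V/V'$, then
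\begin{equation}\label{eq: degree}
\deg_JX\leq\deg_J(X\cap V')+\deg_JX''.
\end{equation}
For $x\in\bbR$ we define
\[
P_J(V,x)=\max_{X\subset V}\,(\deg_JX+x\dim X),\qquad
Q_J(V,x)=\sum_ah^a(V)\max(0,\,x-|a|_{S\setminus J}),
\]
where $X$ runs over all linear subspaces, and $V$ is assumed to lie in $\sN$ in the second formula. The function $P_J(V,\cdot)$ encodes the Harder--Narasimhan polygon of $(V,W,\{F_i\}_{i\in J})$.

\begin{lemma}\label{lem: PQ}
We have $P_J(V,x)\leq P_J(V',x)+P_J(V/V',x)$ for every subspace $V'\subset V$. If $V$ lies in $\sN$, then $P_J(V,x)\leq Q_J(V,x)$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq: degree}. The second is an equality for $\ch a$, because $\deg_J\ch a=-|a|_{S\setminus J}$. An object of $\sN$ has a complete flag refining $W$ in which $\ch a$ occurs $h^a(V)$ times as a successive quotient. Hence the second inequality follows from the first.
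\end{proof}

\begin{proposition}\label{prop: abelian}
The category $\sN$ is abelian. Its morphisms are strict for each filtration, the functors $\Gr^a$ are exact, and its simple objects are the $\ch a$.
\end{proposition}

\begin{proof}
Let $\sS$ be the category of multi-filtered spaces $V$ with $\deg_SV=0$ and $\deg_SX\leq0$ for every subspace $X$. For a morphism $f$ in $\sS$ we have
\[
0\leq\deg_S\operatorname{Coim}f\leq\deg_S\operatorname{Im}f\leq0.
\]
Thus $f$ is strict, and its kernel and cokernel have degree zero and lie in $\sS$. So $\sS$ is abelian. Lemma \ref{lem: PQ} for $J=S$ and $x=0$ gives $\sN\subset\sS$.

Let $0\to V'\to V\to V''\to0$ be exact in $\sS$, with $V$ in $\sN$. Each $W_nV$ is a subobject of $V$. Hence its intersection $W_nV'$ with $V'$ and its image $W_nV''$ are subobjects, and
\[
0\to\Gr^W_nV'\to\Gr^W_nV\to\Gr^W_nV''\to0
\]
is exact in $\sS$. The middle term is a direct sum of simple objects $\ch a$ with $|a|=n$. Therefore the sequence splits, and the outer terms are of the same form. All the assertions follow.
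\end{proof}

From now on, subobjects and subquotients of objects of $\sN$ are taken in $\sN$.

\subsection{Simultaneous splittings}

In this subsection we show that $W$ can be split together with a family of Hodge filtrations as soon as it can be split together with any two of them.

Let $V$ be an object of $\sN$ and let $J\subset S$. A \emph{$J$-splitting} of $V$ is a linear isomorphism $s:\Gr V\to V$ which identifies the filtrations $W$ and $F_i$ $(i\in J)$ on the two sides and induces the identity on $\Gr^W$. If one exists, we say that $V$ is \emph{$J$-split}.

\begin{lemma}\label{lem: split}
We have $\dim F^b_JV\leq\dim F^b_J\Gr V$ for all $b\in\bbZ^S$. The following are equivalent.
\begin{enumerate}
\item $V$ is $J$-split.
\item $V$ has a basis such that every step of $W$ and of $F_i$ $(i\in J)$ is spanned by a part of the basis.
\item $\dim F^b_JV=\dim F^b_J\Gr V$ for all $b\in\bbZ^S$.
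\end{enumerate}
If the middle term of a short exact sequence in $\sN$ is $J$-split, then so are the outer terms, and the sequence remains exact after applying $F_J^b$.
\end{lemma}

\begin{proof}
The inequality comes from the inclusion $\Gr^W(F^b_JV)\subset F_J^b\Gr V$. Clearly (1) implies (2), and under (2) this inclusion is an equality. If (3) holds, we may lift each $\Gr^aV$ linearly to $F^a_JW_{|a|}V$. The resulting isomorphism maps $F_i^p\Gr V$ into $F_i^pV$ for $i\in J$, and these spaces have the same dimension. This gives (1).

For an exact sequence $0\to V'\to V\to V''\to0$, the left exactness of $F^b_J$ gives
\[
\dim F_J^bV\leq\dim F^b_JV'+\dim F^b_JV''\leq\dim F^b_J\Gr V'+\dim F^b_J\Gr V''=\dim F^b_J\Gr V.
\]
If $V$ is $J$-split, equality holds throughout.
\end{proof}

By (3), every object is $\{i\}$-split. Taking tensor products and duals of splittings, we see that $\sN$ is stable under tensor products and duals, that $\Gr$ commutes with them, and that they preserve $J$-split objects. In particular, $\sN$ is neutral tannakian with fiber functor $\Gr$.

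\begin{proposition}\label{prop: helly}
If $V$ is $\{i,j\}$-split for all $i,j\in J$, then $V$ is $J$-split.
\end{proposition}

\begin{proof}
The objects satisfying the hypothesis form an abelian subcategory of $\sN$ stable under subquotients. Fix $b$ and an ordering of $J$. On this subcategory the functors $F_i^{b_i}$ and $F_i^{b_i}\cap F_j^{b_j}$ are exact, hence so is $F_i^{b_i}+F_j^{b_j}$. Thus the terms of the complex
\[
V\longrightarrow\bigoplus_{i\in J}V/F_i^{b_i}V\longrightarrow\bigoplus_{i<j}V/(F_i^{b_i}V+F_j^{b_j}V),
\]
whose second map is $(v_i)\mapsto(v_i-v_j)$, are exact functors of $V$. (This is the beginning of the usual complex testing distributivity; see \cite[\S2.2]{PV}.) When $V$ is a line, the complex has the form $\bbC\to\bbC^k\to\bbC^{\binom k2}$ and is exact in the middle. By induction on the length, it is exact in the middle for every $V$. The long exact sequence now shows that the kernel $F^b_JV$ of the first map is an exact functor. Hence $\dim F^b_JV=\dim F_J^b\Gr V$.
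\end{proof}

\begin{definition}
We denote by $\sA$ the full subcategory of $\sN$ of objects satisfying (P2). By Proposition \ref{prop: helly}, these are the objects which are $I$-split for every vertex $I$.
\end{definition}

The category $\sA$ is stable under direct sums, subquotients, tensor products and duals. For every face $J$, the functors $F^b_J$ are exact on $\sA$.

\subsection{Two-dimensional subquotients}\label{sub: two}

Up to a twist by some $\ch b$, a two-dimensional object of $\sN$ is an extension
\begin{equation}\label{eq: E}
0\to\ch a\to E\to\ch0\to0.
\end{equation}
If $|a|=0$, then $E$ is semisimple by (P1). If $|a|>0$, then $W_0E$ splits the sequence. Suppose $|a|<0$. The filtration $W$, and the $F_i$ with $a_i\geq0$, are determined by the line $\ch a\subset E$. If $a_i<0$, then the only proper nonzero step of $F_i$ is a line $\ell_i=F^0_iE$ different from $\ch a$. Every choice of such lines gives an object of $\sN$. This object is $J$-split if and only if the lines $\ell_i$ with $i\in J$ and $a_i<0$ coincide, and \eqref{eq: E} splits if and only if all the $\ell_i$ coincide.

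For $K\subset\{1,\dots,g\}$, put
\[
D_K=\{a\in\bbZ^S\mid a_i<0\text{ if and only if }i\in K\cup\bar K\},\qquad D_\mu=D_{\{\mu\}}.
\]

\begin{lemma}\label{lem: two}
A non-split extension \eqref{eq: E} exists in $\sA$ if and only if $|a|<0$ and $a\in D_\mu$ for some $\mu$. Its middle term is then unique up to isomorphism. We denote it by $E(a)$.
\end{lemma}

\begin{proof}
Suppose that $E$ lies in $\sA$ and $\ell_i\neq\ell_j$. Then $j=\bar i$. A third index $k$ with $a_k<0$ would give $\ell_i=\ell_k=\ell_j$, so there is none. Conversely, if $a\in D_\mu$ and $|a|<0$, then a non-split $E$ amounts to three distinct lines $\ch a,\ell_\mu,\ell_{\bar\mu}$ in a plane, and it lies in $\sA$.
\end{proof}

We define three functions $\phi_\tot\leq\phi_\wk\leq\phi_\pl$ from $\bbZ^S$ to $\bbZ\cup\{+\infty\}$. Let
\[
\phi_\tot(a)=|a|,\qquad\phi_\wk(a)=\sum_{\mu=1}^g\max(a_\mu,\,a_{\bar\mu},\,a_\mu+a_{\bar\mu}).
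\]
Let $\phi_\pl(a)=\phi_\wk(a)$ if for each $\mu$ we have either $a_\mu=a_{\bar\mu}=0$ or $a_\mu,a_{\bar\mu}<0$, and let $\phi_\pl(a)=+\infty$ otherwise. Each function vanishes at $0$ and is subadditive. For $a\in D_\mu$ we have
\begin{equation}\label{eq: phi}
\phi_\wk(a)=\max(a_\mu,a_{\bar\mu})+|a^+|,\qquad\qquad\phi_\pl(a)<0\iff a^+=0.
\end{equation}

\begin{definition}
For $\star\in\{\tot,\wk,\pl\}$, let $\sA_\star$ be the full subcategory of objects of $\sA$ all of whose subquotients of the form $E(a)\otimes\ch b$ satisfy $\phi_\star(a)<0$. Thus $\sA_\pl\subset\sA_\wk\subset\sA_\tot=\sA$.
\end{definition}

Fix $\star$ and write $\phi=\phi_\star$. We call $\Sigma\subset\bbZ^S$ \emph{closed} if $b\in\Sigma$ and $\phi(a)<0$ imply $b+a\in\Sigma$. By subadditivity, the following sets are closed:
\[
\Sigma(b)=\{b\}\cup\{b+a\mid\phi(a)<0\},\qquad\{a\mid\phi(a)\leq-k\}\quad(k\in\bbZ).
\]

\begin{proposition}\label{prop: sigma}
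An object $V$ of $\sA$ lies in $\sA_\star$ if and only if, for every closed $\Sigma$, it has a subobject $V_\Sigma$ with $\Gr V_\Sigma=\bigoplus_{a\in\Sigma}\Gr^aV$. In that case $V_\Sigma$ is the largest subobject with types in $\Sigma$, and $V\mapsto V_\Sigma$ is an exact functor. The category $\sA_\star$ is a tannakian subcategory of $\sA$.
\end{proposition}

\begin{proof}
Let $V$ lie in $\sA_\star$, and take a composition series $\{V_k\}$. Suppose that the type of $V_{k+1}/V_k$ is in $\Sigma$ and that of $V_k/V_{k-1}$ is not. Then $V_{k+1}/V_{k-1}$ splits, since $\Sigma$ is closed. We may therefore change $V_k$ so as to exchange the two factors. After finitely many exchanges the factors with types in $\Sigma$ come first, and we obtain $V_\Sigma$.

Conversely, the existence of $V_\Sigma$ passes to subobjects and quotients, by taking intersections and images. For $E(a)\otimes\ch b$ and $\Sigma=\Sigma(b)$ it forces $b+a\in\Sigma(b)$, that is, $\phi(a)<0$.

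A morphism between objects without common types is zero. This gives the maximality and the functoriality of $V_\Sigma$, and exactness may be checked on $\Gr$. Stability of $\sA_\star$ under direct sums and subquotients is now clear. For a tensor product we may take
\[
(V\otimes V')_\Sigma=\sum_{b+b'\in\Sigma}V_{\Sigma(b)}\otimes V'_{\Sigma(b')}.
\]
For the dual, the complement $\Sigma'$ of $-\Sigma$ is closed, and we may take for $(V^\vee)_\Sigma$ the annihilator of $V_{\Sigma'}$.
\end{proof}

\section{The category of mixed weak plectic $\bbC$-Hodge structures}

The goal of this section is to prove that $\sM^g_\bbC=\sA_\wk$, and to describe this category by linear algebra data.

\subsection{Reduction of the axioms}

We first recall \cite[Definitions 4.5, 4.9 and 4.18]{B+} in our notation. A subset of $\{1,\dots,g\}$ in \cite{B+} corresponds to the vertex which contains $\bar\mu$ for $\mu$ in the subset, and $\mu$ otherwise.

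Let $V$ be a multi-filtered space and $I$ a vertex. For a subspace $X$ we regard $\Gr^W_n(X)$ as a subspace of $\Gr_n^WV$. For $a\in\bbZ^S$ and $n=|a|$, put
\begin{align*}
H^a_I(V)&=\Gr^W_n(F_I^aV)\cap\Gr^W_n(F^a_{\bar I}V),\\
M^a_I(V)&=F^a_{\bar I}W_nV+\sum_{j\in\bbN^{\bar I}}F_{\bar I}^{a-j}W_{n-|j|-1}V,\\
A^a_I(V)&=F^a_IW_nV\cap M^a_I(V),
\end{align*}
where $\bbN=\{0,1,\dots\}$. Let $\rho_I:A^a_I(V)\to H^a_I(V)$ be the projection. The axioms are as follows.
\begin{itemize}
\item[\ax{a}{I}] For all $n$ and $b$, the space $\Gr^W_n(F^b_IV)$ is the direct sum of the $H^a_I(V)$ with $|a|=n$ and $a_i\geq b_i$ for all $i\in I$.
\item[\ax{b}{I}] The filtration $W$ and the total filtrations $\sum_{|b|_I=p}F^b_IV$ and $\sum_{|b|_{\bar I}=q}F^b_{\bar I}V$ form a mixed $\bbC$-Hodge structure.
\item[\ax{c}{I}] The map $\rho_I$ is surjective for all $a$.
\end{itemize}
We have stated \ax{c}{I} in the equivalent form given by \cite[Proposition 4.10 (2)]{B+}. By part (1) of that proposition, \ax{b}{I} implies that $\rho_I$ is injective. The category $\sM^g_\bbC$ consists of the objects satisfying the three axioms for every $I$. Such an object lies in $\MHS^g_\bbC$ if the subspaces
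\[
W^{I,\mu}_mV=\sum_{|a|_{S_\mu}\leq m}A^a_I(V)
\]
do not depend on $I$. They are then denoted by $W^\mu_mV$.

\begin{proposition}\label{prop: ab}
A multi-filtered space $V$ satisfies \ax{a}{I} for every $I$ if and only if it lies in $\sA$. In that case $H^a_I(V)=\Gr^aV$, and \ax{b}{I} holds for every $I$.
\end{proposition}

\begin{proof}
Assume \ax{a}{I} and \ax{a}{\bar I}, and note that $H^a_I(V)=H^a_{\bar I}(V)$. Taking all but one of the components of $b$ sufficiently small, we see that the $H^a_I(V)$ split every $F_i$ on $\Gr^W_nV$. Thus $V$ lies in $\sN$ and $\Gr^aV=H^a_I(V)$. Now \ax{a}{I} is condition (3) of Lemma \ref{lem: split}, so $V$ is $I$-split.

Conversely, let $V$ lie in $\sA$. An $I$-splitting shows that $F^b_IV$ and $\sum_{|b|_I=p}F_I^bV$ induce on $\Gr V$ the subspaces $F^b_I\Gr V$ and $\bigoplus_{|a|_I\geq p}\Gr^aV$. The same holds for $\bar I$. Since $|a|_I+|a|_{\bar I}=|a|$, we obtain \ax{a}{I} and \ax{b}{I}.
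\end{proof}

In the rest of this section, the sets $\Sigma(a)$ are formed with $\phi_\wk$.

\begin{theorem}\label{thm: weak}
Let $V$ be an object of $\sA$. The following are equivalent.
\begin{enumerate}
\item $V$ lies in $\sM^g_\bbC$.
\item $V$ satisfies \ax{c}{I} and \ax{c}{\bar I} for some vertex $I$.
\item $V$ lies in $\sA_\wk$.
\end{enumerate}
In particular, $\sM^g_\bbC$ is neutral tannakian. For its objects and for every vertex $I$, we have
\begin{equation}\label{eq: deligne}
A^a_I(V)=F^a_IV_{\Sigma(a)}.
\end{equation}
\end{theorem}

\begin{proof}
For a vertex $I$ and $c\in\bbZ^S$, put
\[
\phi_I(c)=|c|_I+|c^+|_{\bar I}=\sum_{i\in I}\max(c_i,\,c_i+c_{\bar i})\leq\phi_\wk(c).
\]
If $s$ is an $\bar I$-splitting, then $M^a_I(V)$ is the direct sum of the $s(\Gr^{a+c}V)$ over those $c$ for which
\begin{equation}\label{eq: M}
\bigl(|c|\leq0\text{ and }c_i\geq0\text{ for all }i\in\bar I\bigr)\qquad\text{or}\qquad\phi_I(c)<0.
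\end{equation}
Indeed, the term indexed by $j$ in the definition of $M_I^a(V)$ contributes the $c$ with $j_i\geq-c_i$ for $i\in\bar I$ and $|c|+|j|<0$. For the smallest such $j\in\bbN^{\bar I}$ we have $|c|+|j|=\phi_I(c)$. It follows that $\dim M^a_I$ is additive in short exact sequences. The functor $M_I^a$ preserves injections and surjections, since the functors $F^b_{\bar I}W_m$ are exact. Hence $M^a_I$ is exact on $\sA$, and $A^a_I$ is left exact.

The implication (1)$\Rightarrow$(2) is trivial. Assume (2). Since $\rho_I$ is injective, we have $\dim A_I^a\leq h^a$ on $\sA$, and \ax{c}{I} says that equality holds. By left exactness, equality for $V$ implies equality for its subobjects and quotients. The axiom is also invariant under twists. So if $E(a)\otimes\ch b$ is a subquotient of $V$, with $a\in D_\mu$, then $E(a)$ satisfies \ax{c}{I} and \ax{c}{\bar I}. Let $I\cap S_\mu=\{i\}$. We have $F^0_IE(a)=\ell_i$. If $\phi_I(a)\geq0$, then $M^0_I(E(a))=\ell_{\bar i}$ by \eqref{eq: M}, so $A^0_I(E(a))=0$, contrary to \ax{c}{I}. Therefore $a_i+|a^+|=\phi_I(a)<0$. In the same way $a_{\bar i}+|a^+|<0$. By \eqref{eq: phi} we get $\phi_\wk(a)<0$, which proves (3).

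Assume (3), let $I$ be any vertex, and put $V'=V_{\Sigma(a)}$. Every type of $V'$ is $a+c$ with $c=0$ or $\phi_I(c)<0$. Hence $M^a_I(V')=V'=W_{|a|}V'$, and
\[
F^a_IV'=A^a_I(V')\subset A^a_I(V).
\]
Since $V'$ is $I$-split, $F^a_IV'$ surjects onto $\Gr^aV'=\Gr^aV$. This proves \ax{c}{I}, and \eqref{eq: deligne} follows from the injectivity of $\rho_I$. Together with Proposition \ref{prop: ab}, this gives (1).
\end{proof}

\subsection{Cubes of unipotent automorphisms}

Deligne \cite{D2} describes a mixed Hodge structure by the automorphism which compares its two splittings. We now do the same with the $2^g$ splittings of a weak plectic structure.

\begin{definition}\label{def: cube}
An object of $\sT$ is a finite dimensional graded vector space $U=\bigoplus_{a\in\bbZ^S}U^a$, together with automorphisms $t_{I,J}$ indexed by pairs of vertices, such that
\begin{enumerate}
\item $t_{I,J}\,t_{J,L}=t_{I,L}$ for all vertices $I,J,L$;
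\item $t_{I,J}-1$ is a sum of homogeneous endomorphisms whose degrees $a$ satisfy $\phi_\wk(a)<0$ and $a_i\geq0$ for all $i\in I\cap J$.
\end{enumerate}
Morphisms are graded linear maps commuting with the $t_{I,J}$. The tensor product of two objects carries the automorphisms $t_{I,J}\otimes t_{I,J}$.
\end{definition}

For $V$ in $\sM^g_\bbC$, the inverses of the maps $\rho_I$ define an $I$-splitting $s_I:\Gr V\to V$. It is functorial in $V$.

\begin{theorem}\label{thm: cube}
The functor $V\mapsto(\Gr V,\{s_I^{-1}s_J\})$ is an equivalence of tensor categories $\sM^g_\bbC\cong\sT$.
\end{theorem}

\begin{proof}
The automorphism $s_I^{-1}s_J$ induces the identity on $\Gr^W$. It preserves $F_i$ for $i\in I\cap J$, and by functoriality it preserves each $\Gr V_{\Sigma(b)}$. Hence we obtain an object of $\sT$. By \eqref{eq: deligne} we have $A^a_I(V)\otimes A^b_I(V')\subset A_I^{a+b}(V\otimes V')$, so the functor is compatible with tensor products.

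To construct a quasi-inverse, fix a vertex $O$. Given $(U,\{t_{I,J}\})$, put $V=U$ and
\[
W_nV=\bigoplus_{|a|\leq n}U^a,\qquad F^p_iV=t_{O,I}\Bigl(\bigoplus_{a_i\geq p}U^a\Bigr),
\]
where $I$ is a vertex containing $i$. By Definition \ref{def: cube}, the choice of $I$ does not matter. Since $|a|\leq\phi_\wk(a)$, each $t_{O,I}$ preserves $W$ and is the identity on $\Gr^W$. Thus $V$ lies in $\sA$, with $\Gr V=U$ and with $I$-splitting $t_{O,I}$. For closed $\Sigma$, the subspace $\bigoplus_{a\in\Sigma}U^a$ is stable under all the $t_{I,J}$, so it defines a subobject. Hence $V$ lies in $\sA_\wk$. We have $t_{O,I}(U^a)\subset F^a_IV_{\Sigma(a)}$, so $s_I=t_{O,I}$ by \eqref{eq: deligne}, and we recover the given object of $\sT$.

Conversely, if we start from $V$ in $\sM^g_\bbC$, then $s_O$ is a natural isomorphism from the object just constructed onto $V$.
\end{proof}

\section{A criterion for mixed plectic $\bbC$-Hodge structures}

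In this section we prove Theorem \ref{thm: intro}, and we give examples which rule out several simpler criteria.

\subsection{The criterion}

By \cite[Proposition 2.14]{B+}, a representation of $\cG^g_\bbC$ is a finite dimensional $\bbZ^S$-graded space $U$ with commuting automorphisms $t_1,\dots,t_g$, such that $t_\mu-1$ is a sum of homogeneous endomorphisms of degrees $a\in D_\mu$ with $a^+=0$. The associated multi-filtered space, denoted by $T^g_\bbC(\varphi^g_\bbC(U))$ in \cite{B+}, is the space $\Phi(U)=U$ with the filtrations
\[
W_n=\bigoplus_{|a|\leq n}U^a,\qquad F^p_\mu=t_\mu\Bigl(\bigoplus_{a_\mu\geq p}U^a\Bigr),\qquad F^q_{\bar\mu}=t_\mu^{-1}\Bigl(\bigoplus_{a_{\bar\mu}\geq q}U^a\Bigr).
\]
For a vertex $I$, put $\tau_I=\prod_{\mu\in I}t_\mu\prod_{\bar\mu\in I}t_\mu^{-1}$. Then $(U,\{\tau_I^{-1}\tau_J\})$ is an object of $\sT$, and $\tau_O$ identifies the corresponding multi-filtered space with $\Phi(U)$. Hence $\Phi(U)$ lies in $\sM^g_\bbC\subset\sA$, and $s_I=\tau_I$. The functor $\Phi$ is fully faithful by Theorem \ref{thm: cube}, since a map which commutes with the unipotent automorphism $t_\mu^2$ commutes with $t_\mu$.

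The equivalence of (1) and (2) below is the theorem of \cite{B+}. We do not use it in the proof.

\begin{theorem}\label{thm: plectic}
Let $V$ be a multi-filtered space satisfying \textup{(P1)} and \textup{(P2)}. The following are equivalent.
\begin{enumerate}
\item $V\cong\Phi(U)$ for some $U$ in $\Rep_\bbC(\cG^g_\bbC)$.
\item $V$ lies in $\MHS^g_\bbC$.
\item For some vertex $I$, the axioms \ax{c}{I} and \ax{c}{\bar I} hold and $W^{I,\mu}=W^{\bar I,\mu}$ for all $\mu$.
\item $V$ satisfies \textup{(P3)}.
\item $P_{S_\mu}(V,x)=Q_{S_\mu}(V,x)$ for all $\mu$ and all $x\in\bbR$.
\item $V$ lies in $\sA_\pl$, that is, it has no subquotient $E(a)\otimes\ch b$ with $a^+\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(6), then (1)$\Rightarrow$(4)$\Rightarrow$(5)$\Rightarrow$(6), and finally (6)$\Rightarrow$(1).

Each $\tau_I$ preserves $\bigoplus_{|a|_{S_\mu}\leq m}U^a$, so (1) implies (2). Clearly (2) implies (3). Assume (3). Then $V$ lies in $\sM^g_\bbC$ by Theorem \ref{thm: weak}, and the homogeneous components of $s_I^{-1}s_{\bar I}$ have degrees $c$ with $|c|_{S_\nu}\leq0$ for all $\nu$. This property passes to subquotients and twists. On $E(a)$ with $a\in D_\mu$, the endomorphism $s_I^{-1}s_{\bar I}-1$ has degree $a$, and it is nonzero because $\ell_\mu\neq\ell_{\bar\mu}$. Hence $a^+=0$ whenever a twist of $E(a)$ is a subquotient of $V$. This proves (6).

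Assume (1). Fix $\mu$, and let $V_k$ be the sum of the $U^a$ with $|a|_{S\setminus S_\mu}=k$. Since $t_\mu$ preserves each $V_k$, the decomposition $\Phi(U)=\bigoplus_kV_k$ is compatible with $W$, $F_\mu$ and $F_{\bar\mu}$. The last two filtrations make $\Gr^W_nV_k$ a pure Hodge structure of weight $n-k$. This proves (4).

Assume (4), and write $(V,W,F_\mu,F_{\bar\mu})=\bigoplus_kV_k$ with $\Gr^W_nV_k$ pure of weight $n-k$. Summing $\dim\Gr^p_{F_\mu}\Gr^q_{F_{\bar\mu}}\Gr^W_nV$ over the triples with $n-p-q=k$, we find
\[
\dim V_k=\sum_{|a|_{S\setminus S_\mu}=k}h^a(V).
\]
Moreover $\deg_{S_\mu}V_k=-k\dim V_k$. The subspace $X=\bigoplus_{k\leq x}V_k$ therefore satisfies
\[
\deg_{S_\mu}X+x\dim X=Q_{S_\mu}(V,x).
\]
By Lemma \ref{lem: PQ}, this proves (5).

Assume (5). Since $Q_{S_\mu}$ is additive, Lemma \ref{lem: PQ} shows that (5) passes to subobjects and quotients. A twist only translates $x$. It therefore suffices to show that (5) fails for $E=E(a)$ when $a\in D_\mu$ and $k=|a^+|\geq1$. Take $x=1/2$, so that $Q_{S_\mu}(E,x)=1/2$. The subspaces $\ch a$ and $E$ have degree $-k$. Any other line $X$ has weight $0$, and the jumps of $F_\mu$ and $F_{\bar\mu}$ on $X$ are at most $0$. One of these jumps is negative, since $X$ cannot equal both $\ell_\mu$ and $\ell_{\bar\mu}$. Thus $\deg_{S_\mu}X\leq-1$ for every nonzero subspace $X$, and $P_{S_\mu}(E,x)=0$. This proves (6).

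Assume (6). Then $V$ lies in $\sM^g_\bbC$. Let $(U,\{t_{I,J}\})$ be its image in $\sT$. By functoriality, $t_{I,J}$ preserves $\Gr V_\Sigma$ for every $\Sigma$ which is closed for $\phi_\pl$. So the degrees $a$ occurring in $t_{I,J}-1$ satisfy $\phi_\pl(a)<0$. Suppose that $J$ is obtained from $I$ by replacing $\bar\mu$ with $\mu$. We call $t_{I,J}$ an edge operator of direction $\mu$. For $\nu\neq\mu$, one of $a_\nu,a_{\bar\nu}$ is nonnegative by Definition \ref{def: cube}, so both vanish by the definition of $\phi_\pl$. Hence $a\in D_\mu$ and $a^+=0$.

A two-dimensional face of the cube with directions $\mu$ and $\nu$ gives a relation $yz'=zy'$, where $y,y'$ are its edge operators of direction $\mu$ and $z,z'$ are those of direction $\nu$. Taking the components whose degree vanishes on $S_\nu$, we get $y=y'$. Similarly $z=z'$. Therefore all edge operators of direction $\mu$ are equal to a single automorphism $\delta_\mu$, and the $\delta_\mu$ commute. The automorphisms $t_\mu=\exp(\frac12\log\delta_\mu)$ make $U$ a representation of $\cG^g_\bbC$, and $t_{I,J}=\tau_I^{-1}\tau_J$. By Theorem \ref{thm: cube}, we have $V\cong\Phi(U)$.
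\end{proof}

The partial weight filtrations can be recovered without choosing a vertex or a splitting.

\begin{corollary}\label{cor: HN}
Let $V$ be an object of $\MHS^g_\bbC$, and let $J=S\setminus S_\mu$. Then $W^\mu_mV$ is the unique linear subspace $X\subset V$ which maximizes $\deg_JX+(m+\frac12)\dim X$. In other words, $W^\mu$ is the Harder--Narasimhan filtration of $(V,W,\{F_i\}_{i\in J})$, and $\Gr^{W^\mu}_mV$ has slope $-m$.
\end{corollary}

\begin{proof}
Writing $V=\Phi(U)$, we see that $X_0=W^\mu_mV$ is a subobject. Its types satisfy $|a|_{S_\mu}\leq m$, and those of $V/X_0$ satisfy $|a|_{S_\mu}\geq m+1$. Hence
\[
Q_J(X_0,m)=\deg_JX_0+m\dim X_0,\qquad Q_J(V/X_0,m+1)=0.
\]
For a subspace $X$, let $X'=X\cap X_0$ and let $X''$ be the image of $X$ in $V/X_0$. By \eqref{eq: degree} and Lemma \ref{lem: PQ},
\[
\deg_JX+(m+\tfrac12)\dim X\leq\deg_JX_0+m\dim X_0+\tfrac12(\dim X'-\dim X'').
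\]
The right hand side is smaller than $\deg_JX_0+(m+\frac12)\dim X_0$ unless $X=X_0$.
\end{proof}

\subsection{Sharpness of the criterion}

We first check that the requirements in (P2) and (P3) are independent.

\begin{proposition}\label{prop: sharp}
Let $g\geq2$, and let $i,j\in S$ be distinct. There is a two-dimensional object of $\sN$ which does not lie in $\MHS^g_\bbC$, but which meets the requirement of \textup{(P2)} or \textup{(P3)} for every pair of Hodge filtrations other than $\{F_i,F_j\}$.
\end{proposition}

\begin{proof}
If $j\neq\bar i$, let $a=-\one_i-\one_j$. If $j=\bar i$, let $a=-\one_i-\one_j+\one_k$ for some $k\neq i,j$. Take the extension \eqref{eq: E} with $\ell_i\neq\ell_j$. It is split for every other pair, and this implies the requirement for that pair. In the first case $E$ does not lie in $\sA$, and in the second it does not lie in $\sA_\pl$.
\end{proof}

The next example shows that (P3) cannot be replaced by conditions of the kind appearing in Lemma \ref{lem: split}, even for weak plectic structures defined over $\bbR$. Both examples below have $g=2$, and extend to larger $g$ by adding trivial filtrations. We write types as $(a_1,a_{\bar1};a_2,a_{\bar2})$.

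\begin{example}\label{ex: no numerical}
Let $e,f,h$ be a basis of $\bbC^3$, with types
\[
0,\qquad a=(-3,-3;0,0),\qquad a'=(-3,-3;1,1).
\]
For $\lambda\in\{0,1\}$ we define $V_\lambda$ as follows. The filtrations $W$, $F_2$ and $F_{\bar2}$ are those given by this grading. The filtrations $F_1$ and $F_{\bar1}$ jump at $-3$ and $0$, with
\[
F_1^0=\bbC\bigl(e+\sqrt{-1}(f+\lambda h)\bigr),\qquad F^0_{\bar1}=\bbC\bigl(e-\sqrt{-1}(f+\lambda h)\bigr).
\]
Then $V_0=E(a)\oplus\ch{a'}$ lies in $\MHS^2_\bbC$. The object $V_1$ is the fiber product of $E(a)$ and $E(a')$ over $\ch0$. Since $\phi_\wk(a)=-3$ and $\phi_\wk(a')=-1$, it lies in $\sM^2_\bbC$. It does not lie in $\MHS^2_\bbC$, because it has the quotient $E(a')$.

For both values of $\lambda$, the proper nonzero steps of the five filtrations are the four distinct lines $F^0_1$, $F^0_{\bar1}$, $\bbC f$, $\bbC h$, and the plane $\bbC f+\bbC h$, which contains only the last two lines. So every intersection of steps has the same dimension in $V_0$ and in $V_1$. Also, for both values of $\lambda$, a subfamily of the filtrations can be split simultaneously if and only if it omits one of $W,F_1,F_{\bar1}$.
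\end{example}

\begin{example}
Condition (P1) cannot be replaced by the axioms \ax{b}{I}. Let $V=\bbC^3$ be concentrated in weight $2$, and choose four lines $\ell_i$ $(i\in S)$, no three of them coplanar. Let $F_i$ have $\ell_i$ as its only proper nonzero step, with jumps at $0$ and $2$ for $i\in S_1$, and at $0$ and $1$ for $i\in S_2$. Conditions (P2) and (P3) hold, since two filtrations can always be split simultaneously. For a vertex $\{i,j\}$ with $i\in S_1$, the total filtration has steps $V$, $\ell_i+\ell_j$, $\ell_i$, $0$ in degrees $0,1,2,3$. Hence every \ax{b}{I} holds. But (P1) fails, since no basis is adapted to four distinct lines.
\end{example}

\section{The calculation of extension groups}

Throughout this section we fix $\star\in\{\tot,\wk,\pl\}$ and write $\phi=\phi_\star$. By Theorems \ref{thm: weak} and \ref{thm: plectic}, the category $\sA_\star$ is $\sA$, $\sM^g_\bbC$ or $\MHS^g_\bbC$. Extension groups are groups of morphisms in the bounded derived category.

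We call a functor $T$ \emph{effaceable} if every element of $T(V)$ is killed by some monomorphism $V\to V'$. By Yoneda's description, the functors $\Ext^m(\ch0,-)$ are effaceable for $m>0$.

\subsection{The complex $\Lambda^\bullet$}

Let $B$ be the cochain algebra of an interval. Thus $B^0$ has a basis of orthogonal idempotents $u,\bar u$ with sum $1$, we have $B^1=\bbC\epsilon$, and
\[
u\epsilon=\epsilon\bar u=\epsilon,\qquad\bar u\epsilon=\epsilon u=0,\qquad d\bar u=-du=\epsilon.
\]
The differential graded algebra $B^{\otimes g}$ has cohomology $\bbC$, in degree $0$. It has a basis $\{u_J\}$ indexed by the faces. The $\mu$-th factor of $u_J$ is $u$ if $\mu\in J$, is $\bar u$ if $\bar\mu\in J$, and is $\epsilon$ otherwise. For $V$ in $\sA$ we have the subcomplex
\[
C^\bullet(V)=\bigoplus_Ju_J\otimes F^0_JV\subset B^{\otimes g}\otimes V.
\]
Its terms are exact functors. Since $u_Ju_{J'}$ is $0$ or $\pm u_{J\cap J'}$, there is a product $C^\bullet(V)\otimes C^\bullet(V')\to C^\bullet(V\otimes V')$.

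For $V$ in $\sA_\star$, let $V_{(k)}$ be the subobject $V_\Sigma$ for $\Sigma=\{a\mid\phi(a)\leq-k\}$. Explicitly, $V_{(k)}=W_{-k}V$ if $\star=\tot$. In the other two cases $V_{(k)}=\bigoplus_{\phi(a)\leq-k}A^a_I(V)$ for any vertex $I$. In all cases $V_{(k)}\subset W_{-k}V$.

\begin{definition}
For $V$ in $\sA_\star$, we define a subcomplex of $C^\bullet(V)$ by
\[
\Lambda^m(V)=\{x\in C^m(V_{(m)})\mid dx\in C^{m+1}(V_{(m+1)})\}.
\]
For a bounded complex $V^\bullet$, we denote by $\Lambda^\bullet(V^\bullet)$ the associated total complex.
\end{definition}

This is a step of the d\'ecalage \cite[1.3.3]{D1} of the filtration $C^\bullet(V_{(k)})$. Since $V_{(k)}\otimes V'_{(l)}\subset(V\otimes V')_{(k+l)}$, the product preserves $\Lambda^\bullet$.

\begin{lemma}\label{lem: exact}
The functors $\Lambda^m$ are exact.
\end{lemma}

\begin{proof}
Let $N=V_{(m)}/V_{(m+1)}$. We have an exact sequence
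\[
0\to C^m(V_{(m+1)})\to\Lambda^m(V)\to\ker\bigl(d:C^m(N)\to C^{m+1}(N)\bigr)\to0.
\]
Every type $b$ of $N$ has $\phi(b)=-m$, so $b$ is the only type of $N_{\Sigma(b)}$. Thus $N$ is the direct sum of the semisimple objects $N_{\Sigma(b)}$. Hence $V\mapsto N$ takes short exact sequences to split ones. Both outer terms are therefore exact functors of $V$, and so is the middle term.
\end{proof}

By Lemma \ref{lem: exact}, $\Lambda^\bullet$ induces a triangulated functor on bounded derived categories. As $\Lambda^\bullet(\ch0)$ is $\bbC$ in degree $0$, we obtain a morphism of cohomological functors
\[
\theta^m:\Ext^m_{\sA_\star}(\ch0,V^\bullet)\longrightarrow H^m(\Lambda^\bullet(V^\bullet)),\qquad f\longmapsto\Lambda^\bullet(f)(1).
\]
It is compatible with cup products. Indeed, the cup product of two classes is represented by the tensor product of roofs representing them, and the product on $\Lambda^\bullet$ is natural.

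\begin{proposition}\label{prop: low}
For an object $V$ of $\sA_\star$, the maps $\theta^0$ and $\theta^1$ are bijective, and $\theta^2$ is injective.
\end{proposition}

\begin{proof}
The $0$-cocycles of $B^{\otimes g}\otimes V$ are the elements $\sum_Iu_I\otimes v$, where $I$ runs over the vertices. Hence
\[
H^0(\Lambda^\bullet(V))=F^0_SV_{(0)}=\Hom(\ch0,V_{(0)})=\Hom(\ch0,V).
\]

Next we show that $H^1(\Lambda^\bullet(-))$ is effaceable. A cocycle $x\in\Lambda^1(V)$ can be written as $x=d(\sum_Iu_I\otimes v_I)$ with $v_I\in V_{(1)}$. If $I$ and $I'$ are adjacent vertices, the coefficient of $u_{I\cap I'}$ in $x$ is $\pm(v_I-v_{I'})$, so this difference lies in $F^0_{I\cap I'}V$. It follows that the class of $v_I$ modulo $F_i^0V$ is the same for all vertices $I$ containing $i$. Let $V'=V\oplus\bbC z$, with the direct sum weight filtration in which $z$ has weight $0$. Put
\[
F^p_iV'=\begin{cases}F^p_iV+\bbC(z+v_I)&p\leq0,\\ F^p_iV&p>0,\end{cases}
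\]
where $I$ is any vertex containing $i$. Since $v_I\in W_{-1}V$, we have $\Gr V'=\Gr V\oplus\ch0$. An $I$-splitting of $V$ extends to $V'$ by $z\mapsto z+v_I$, so $V'$ lies in $\sA$. Let $\Sigma$ be closed. If $0\notin\Sigma$, we may take $V'_\Sigma=V_\Sigma$. If $0\in\Sigma$, then $V_{(1)}\subset V_\Sigma$, and we may take $V'_\Sigma=V_\Sigma\oplus\bbC z$. Thus $V'$ lies in $\sA_\star$. The element $\sum_Iu_I\otimes(z+v_I)$ belongs to $\Lambda^0(V')$ and has coboundary $x$, as required.

Since $\theta^0$ is bijective and both sides are effaceable in degree $1$, dimension shifting shows that $\theta^1$ is bijective. Finally, let $\theta^2(\xi)=0$, and choose a monomorphism $V\to V''$ killing $\xi$. Then $\xi$ is the boundary of some $\eta\in\Ext^1(\ch0,V''/V)$. The boundary of $\theta^1(\eta)$ vanishes, so $\theta^1(\eta)$ lifts to $H^1(\Lambda^\bullet(V''))$. Hence $\eta$ lifts to $\Ext^1(\ch0,V'')$, and $\xi=0$.
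\end{proof}

\subsection{A Koszul algebra}

In this subsection we study the graded algebra
\[
\cK=\bigoplus_{a\in\bbZ^S}H^*(\Lambda^\bullet(\ch a)).
\]
Recall that a nonnegatively graded algebra with $\bbC$ in degree zero is \emph{Koszul} if $\Tor_m(\bbC,\bbC)$ is concentrated in internal degree $m$ for every $m$. A Koszul algebra is quadratic. Our aim is the following.

\begin{proposition}\label{prop: koszul}
The algebra $\cK$ is Koszul.
\end{proposition}

We first make $\cK$ explicit. The complex $C^\bullet(\ch a)$ is a tensor product of $g$ subcomplexes of $B$. The $\mu$-th of them is spanned by $\epsilon$, together with $u$ if $a_\mu\geq0$ and $\bar u$ if $a_{\bar\mu}\geq0$. Its cohomology is spanned by $1$ if $a_\mu,a_{\bar\mu}\geq0$, is spanned by $\epsilon$ if $a_\mu,a_{\bar\mu}<0$, and is zero otherwise. Moreover $\Lambda^\bullet(\ch a)$ is the canonical truncation of $C^\bullet(\ch a)$ to degrees $\leq-\phi(a)$. Therefore $\cK$ has a basis consisting of one element $\xi_a$ of degree $\#K$ for each $K\subset\{1,\dots,g\}$ and each $a$ in
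\[
\Xi_K=\{a\in D_K\mid\phi(a)\leq-\#K\}.
\]
Note that $\Xi_\emptyset=\{0\}$. The algebra is graded commutative, and for $a\in\Xi_K$ and $b\in\Xi_L$ we have
\begin{equation}\label{eq: product}
\xi_a\xi_b=\begin{cases}\pm\xi_{a+b}&\text{if }K\cap L=\emptyset\text{ and }a+b\in D_{K\cup L},\\0&\text{otherwise.}\end{cases}
\end{equation}

For $a\in D_K$ and $\mu\in K$, define an integer $\kappa_\mu(a)\geq0$, depending only on $a_\mu$ and $a_{\bar\mu}$, by
\[
\kappa_\mu(a)=\begin{cases}-a_\mu-a_{\bar\mu}-1&\star=\tot,\\-\max(a_\mu,a_{\bar\mu})-1&\star=\wk,\\0&\star=\pl.\end{cases}
\]
In all three cases, an element $a\in D_K$ satisfies
\begin{equation}\label{eq: capacity}
a\in\Xi_K\iff|a^+|\leq\sum_{\mu\in K}\kappa_\mu(a).
\end{equation}

We will degenerate $\cK$ to a monomial algebra. The method is in the spirit of the sorting arguments for toric rings in \cite[Chapter 14]{St}. Write $\Xi_\mu=\Xi_{\{\mu\}}$, and fix a bijection $r:S\to\{1,\dots,2g\}$. For $\mu<\nu$, we say that $b\in\Xi_\mu$ and $c\in\Xi_\nu$ are \emph{compatible} if
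\begin{enumerate}
\item[(i)] $b$ vanishes on $S_\nu$ and $c$ vanishes on $S_\mu$;
\item[(ii)] either $c^+=0$ or $|b^+|=\kappa_\mu(b)$;
\item[(iii)] $b_i>0$ and $c_j>0$ imply $r(i)\geq r(j)$.
\end{enumerate}
Two elements of the same $\Xi_\mu$ are never compatible. A \emph{factorization} of $a\in\Xi_K$ is a family $(b^\mu)_{\mu\in K}$ with $b^\mu\in\Xi_\mu$ and $\sum_\mu b^\mu=a$. It is \emph{standard} if its members are pairwise compatible. The \emph{cost} of $b\in\Xi_\mu$ is
\[
\Bigl(|b^+|,\ \ \mu|b^+|,\ \ \mu\sum_{i\in S}r(i)\,b_i^+\Bigr)\in\bbN^3,
\]
and the cost of a factorization is the sum of the costs of its members. We give $\bbN^3$ the lexicographic order. It is a well-ordering compatible with addition.

\begin{lemma}\label{lem: standard}
Every $a\in\Xi_K$ has exactly one standard factorization, and this is its unique factorization of least cost.
\end{lemma}

\begin{proof}
Condition (i) for all pairs says that $b^\mu$ agrees with $a$ on $S_\mu$ and vanishes on $S_\nu$ for the other $\nu\in K$. What remains is to write $a^+=\sum_\mu(b^\mu)^+$ with $|(b^\mu)^+|\leq\kappa_\mu(a)$. Form the word which contains each letter $i\in S$ exactly $a_i^+$ times, in nonincreasing order of $r$. Conditions (ii) and (iii) say that the $(b^\mu)^+$ are obtained by cutting this word into consecutive pieces in increasing order of $\mu$, the piece for $\mu$ having length $\kappa_\mu(a)$ until the word runs out. By \eqref{eq: capacity} this can be done, and there is only one way to do it.

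Now take a factorization of least cost, and suppose that $b=b^\mu$ and $c=b^\nu$ are not compatible, where $\mu<\nu$. The other members are nonnegative on $S_\mu\cup S_\nu$, while $a$ is negative there. So $b+c\in D_{\{\mu,\nu\}}$, and $b+c\in\Xi_{\{\mu,\nu\}}$ by subadditivity. We distinguish three cases.

If (i) fails, then $|(b+c)^+|<|b^+|+|c^+|$. Replacing $b,c$ by the standard factorization of $b+c$ lowers the first component of the cost.

If (i) holds and (ii) fails, choose $j$ with $c_j>0$, and replace $b,c$ by $b+\one_j$ and $c-\one_j$. This keeps the first component and lowers the second.

If (i) holds and (iii) fails for $i,j$, replace $b,c$ by $b-\one_i+\one_j$ and $c+\one_i-\one_j$. This keeps the first two components and changes the third by $(\mu-\nu)(r(j)-r(i))<0$.

In the last two cases the indices involved lie outside $S_\mu\cup S_\nu$, so the new elements lie in $\Xi_\mu$ and $\Xi_\nu$ by \eqref{eq: capacity}. Each case contradicts minimality. Hence every factorization of least cost is standard.
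\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: koszul}]
Let $\omega(a)$ be the cost of the standard factorization of $a$. If $\xi_a\xi_b\neq0$, then the standard factorizations of $a$ and $b$ together form a factorization of $a+b$. By Lemma \ref{lem: standard} we have $\omega(a+b)\leq\omega(a)+\omega(b)$, with equality exactly when this factorization is standard. Hence $\omega$ defines an increasing multiplicative filtration of $\cK$ indexed by $\bbN^3$.

By (i) and \eqref{eq: product}, every set of pairwise compatible elements is the standard factorization of its sum. Therefore $\gr\cK$ is the exterior algebra on the $\xi_b$ with $b\in\bigcup_\mu\Xi_\mu$, modulo the products $\xi_b\xi_c$ for which $b$ and $c$ are not compatible. By Fr\"oberg's theorem (\cite{Fr}; see also the appendix of \cite{PV}), the quotient of a finitely generated exterior algebra by quadratic monomials is Koszul. Our algebra is a filtered union of such algebras, and the bar complex commutes with filtered unions. So $\gr\cK$ is Koszul.

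The filtration of $\cK$ induces a filtration of its reduced bar complex, whose associated graded is the reduced bar complex of $\gr\cK$. Consider a nonzero homogeneous cycle whose homological and internal degrees differ. Its leading term is a cycle for $\gr\cK$, hence a boundary. Subtracting a boundary, we can therefore lower the filtration degree of the cycle. Since $\bbN^3$ is well-ordered, we reach zero after finitely many steps. Thus $\cK$ is Koszul.
\end{proof}

\subsection{The extension groups with complex coefficients}

To pass from low degrees to all degrees, we use the following result. For a graded algebra $H$, let $\mathrm qH$ be the tensor algebra of $H^1$ modulo the ideal generated by the kernel of $H^1\otimes H^1\to H^2$.

\begin{theorem}[{\cite[\S3.2]{PV}}]\label{thm: PV}
Let $H$ be the cohomology algebra of a conilpotent coalgebra over a field. Suppose that $\mathrm qH\to H$ is surjective in degree $2$ and injective in degree $3$, and that $\mathrm qH$ is Koszul. Then $\mathrm qH\to H$ is an isomorphism.
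\end{theorem}

Such coalgebras are called nilpotent in \cite{PV}. No finiteness assumption is made.

\begin{theorem}\label{thm: ext}
For every bounded complex $V^\bullet$ in $\sA_\star$ and every $m\in\bbZ$, the map
\[
\theta^m:\Ext^m_{\sA_\star}(\ch0,V^\bullet)\longrightarrow H^m(\Lambda^\bullet(V^\bullet))
\]
is an isomorphism. In particular, $\Ext^m_{\sA_\star}(\ch0,\ch a)$ is one-dimensional if $a\in D_K$ with $\#K=m$ and $\phi_\star(a)\leq-m$, and is zero otherwise. The cohomological dimension of $\sA_\star$ is $g$.
\end{theorem}

\begin{proof}
Let $G$ be the tannakian group of $\sA_\star$ for the fiber functor $\Gr$. The semisimple objects correspond to the representations of a quotient torus $T=\mathbb G_m^S$. The kernel $\cU$ of $G\to T$ acts trivially on the simple objects, so it is pro-unipotent, and the coalgebra $\mathcal O(\cU)$ is conilpotent. Every rational representation of $G$ is a union of finite dimensional ones, so $\Ext^m_{\sA_\star}(\ch0,V)=H^m(G,V)$. Since $\mathcal O(T)=\bigoplus_a\ch a$, Shapiro's lemma gives an isomorphism of algebras
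\[
H:=\bigoplus_a\Ext^*_{\sA_\star}(\ch0,\ch a)=H^*(G,\mathcal O(T))\cong H^*(\cU,\bbC).
\]

By Proposition \ref{prop: low}, the algebra homomorphism $\theta:H\to\cK$ is bijective in degrees $0$ and $1$, and injective in degree $2$. By Proposition \ref{prop: koszul}, the algebra $\cK$ is quadratic. Hence $\theta$ is also bijective in degree $2$, and the composite $\mathrm qH\to H\to\cK$ is an isomorphism. The hypotheses of Theorem \ref{thm: PV} follow, and we conclude that $H\cong\cK$.

Thus $\theta^m$ is bijective for all simple objects and all $m$. The simple objects generate the bounded derived category, so the five lemma gives the first assertion. Finally, $\Ext^m(V,V')=\Ext^m(\ch0,V^\vee\otimes V')$ vanishes for objects $V,V'$ and $m>g$, and $\Ext^g(\ch0,\ch a)\neq0$ for $a=(-1,\dots,-1)$.
\end{proof}

\begin{example}
The d\'ecalage cannot be omitted. Let $g=3$ and $a=(-1,-1;-1,-1;1,0)$. Then $H^2(C^\bullet(\ch a))$ is one-dimensional, $|a|=-3$ and $\phi_\wk(a)=-1$. Hence $\Ext^2(\ch0,\ch a)$ is one-dimensional in $\sA$ and zero in $\sM^3_\bbC$. So neither $C^\bullet(W_0V)$ nor $C^\bullet(V_{(0)})$, the direct analogues of Beilinson's complex, calculates the extension groups in $\sM^3_\bbC$.
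\end{example}

\subsection{Real, rational and integral coefficients}\label{sub: R}

Let $R\subset\bbR$ be a noetherian subring such that $R\otimes\bbQ$ is a field. For an $R$-module $V_R$, we write $V_\bbQ=V_R\otimes\bbQ$, $V_\bbR=V_R\otimes_R\bbR$ and $V_\bbC=V_R\otimes_R\bbC$.

\begin{definition}
An object of $\sA_{\star,R}$ consists of a finitely generated $R$-module $V_R$, a filtration $W$ of $V_\bbQ$ by $(R\otimes\bbQ)$-subspaces, and filtrations $F_1,\dots,F_g$ of $V_\bbC$. We require that $V_\bbC$ lies in $\sA_\star$ when $F_{\bar\mu}$ is taken to be the complex conjugate of $F_\mu$. Morphisms are $R$-linear maps preserving the filtrations. The unit object is denoted by $R(0)$.
\end{definition}

This category is abelian, by Proposition \ref{prop: abelian} and the flatness of $\bbC$ over $R$. Membership depends only on $V_\bbC$, so Theorems \ref{thm: weak} and \ref{thm: plectic} give criteria for it. The category $\sA_{\pl,\bbR}$ is the category $\MHS^g_\bbR\cong\Rep_\bbR(\cG^g)$ of \cite[Theorem 5.7]{B+}. Pure plectic structures over $\bbZ$ occur in the work of Fornea \cite{Fo}.

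The antilinear involution of $B$ which exchanges $u$ and $\bar u$ and sends $\epsilon$ to $-\epsilon$ commutes with $d$. Together with complex conjugation on $V_\bbC$, it defines an antilinear involution $\sigma$ of $\Lambda^\bullet(V_\bbC)$. Let
\[
\av:\Lambda^\bullet(V_\bbC)^\sigma\longrightarrow W_0V_\bbR
\]
be the morphism of complexes given in degree $0$ by $\sum_Iu_I\otimes v_I\mapsto2^{-g}\sum_Iv_I$. Following Beilinson's construction for $g=1$ \cite{Be}, we put
\[
\Lambda_R^\bullet(V)=\Cone\Bigl(V_R\oplus W_0V_\bbQ\oplus\Lambda^\bullet(V_\bbC)^\sigma\longrightarrow V_\bbQ\oplus W_0V_\bbR\Bigr)[-1],
\]
where the map is $(v,v',x)\mapsto(v-v',\,v'-\av(x))$. The terms of this complex are exact functors of $V$.

\begin{theorem}\label{thm: R}
For every bounded complex $V^\bullet$ in $\sA_{\star,R}$ and every $m\in\bbZ$, there is a natural isomorphism
\[
\Ext^m_{\sA_{\star,R}}(R(0),V^\bullet)\cong H^m(\Lambda^\bullet_R(V^\bullet)).
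\]
For an object $V$, this group is $H^m(\Lambda^\bullet(V_\bbC))^\sigma$ if $R=\bbR$ or $m\geq2$. In particular, it vanishes for $m>g$.
\end{theorem}

\begin{proof}
The cocycle $(1,1,1)\in\Lambda^0_R(R(0))$ defines a morphism of cohomological functors from left to right. For an object $V$ and $m=0$, both sides consist of the elements of $V_R$ whose image lies in $F^0_SW_0V_\bbC$. By dimension shifting, it therefore suffices to show that $H^m(\Lambda^\bullet_R(-))$ is effaceable on objects for $m>0$. The case of complexes then follows from the five lemma.

Take a class in $H^m(\Lambda^\bullet_R(V))$, and let $x$ be its image in $H^m(\Lambda^\bullet(V_\bbC))^\sigma$. By Theorem \ref{thm: ext}, some monomorphism $\iota:V_\bbC\to N$ in $\sA_\star$ kills $x$. Let $\overline N$ be the conjugate space, with $F_i$ and $F_{\bar i}$ exchanged. It lies in $\sA_\star$, and $\bar\iota:V_\bbC\to\overline N$ kills $\sigma(x)=x$. The map $(\iota,\bar\iota)$ is the complexification of a monomorphism $V_\bbR\to V'_\bbR$ in $\sA_{\star,\bbR}$. By strictness, $V_\bbR$ has a complement in $V'_\bbR$ as a space filtered by $W$. Choose a basis of this complement adapted to $W$, and let $V'_R$ be the direct sum of $V_R$ and the free $R$-module on this basis. We obtain a monomorphism $V\to V'$ in $\sA_{\star,R}$ killing $x$.

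We may thus assume that $x=0$. If $m\geq2$, our class is then zero. If $m=1$, it comes from an element $(y,w)\in V_\bbQ\oplus W_0V_\bbR$. Let $V''_R=V_R\oplus Rz$. Extend $W$ as a direct sum filtration in which $z-y$ has weight $0$. Extend each $F_\mu$ as a direct sum filtration in which $z-y-w$ has type $0$. Since $w\in W_0V_\bbR$, we have $V''_\bbR\cong V_\bbR\oplus\bbR(0)$, so $V''$ lies in $\sA_{\star,R}$. The $0$-cocycle $(z,\,z-y,\,1\otimes(z-y-w))$ of the source of the cone maps to $(y,w)$. Hence our class vanishes in $H^1(\Lambda^\bullet_R(V''))$.

The last assertions follow from the long exact sequence of the cone. For $R=\bbR$, note that $(v,v')\mapsto(v-v',v')$ is bijective.
\end{proof}

\begin{example}
Let $g\geq2$ and $n_1,\dots,n_g>0$. Let $\bbZ(\boldsymbol n)$ be the free object of rank one whose type has $a_\mu=a_{\bar\mu}=-n_\mu$. The cohomology of $\Lambda^\bullet(\ch a)$ is one-dimensional and lies in degree $g$. Hence, for each of the three values of $\star$,
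\[
\Ext^m_{\sA_{\star,\bbZ}}(\bbZ(0),\bbZ(\boldsymbol n))\cong\begin{cases}\bbR/\bbZ&m=1,\\ \bbR&m=g,\\0&\text{otherwise.}\end{cases}
\]
\end{example}

\end{document}
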